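# Every rational solution of the classical Yang–Baxter equation has a rational quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a complex simple Lie algebra. We show that every rational solution $\Omega/(u-v)+p(u,v)$ of the classical Yang–Baxter equation is quantized by a twist of the Yangian which, on all finite-dimensional modules, is polynomial in $u,v$ and either entire or rational in $\hbar$, as one chooses. This gives quantum $R$-matrices rational in $u,v,\hbar$ on all irreducible modules. The key step is a Jordan-type normal form for classical solutions. We also show that the construction gives every unipotent twist of the Yangian.

## 1. Introduction

### Setting

Let $\mathfrak g$ be a complex simple Lie algebra of rank $\ell$. Let $G$ be its simply connected group, $H$ a maximal torus with Lie algebra $\mathfrak h$, and $\Omega=\sum I_i\otimes I_i$ the Casimir tensor of the Killing form. Put $\mathfrak a=\mathfrak g[u]$, so that $\mathfrak a\otimes\mathfrak a=(\mathfrak g\otimes\mathfrak g)[u,v]$, and put $X_0=\Omega/(u-v)$.

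A *rational solution* is a function $X=X_0+p$, with $p\in\Lambda^2\mathfrak a$, such that
$$\mathrm{CYB}(X):=[X_{12},X_{13}]+[X_{12},X_{23}]+[X_{13},X_{23}]=0 .$$
It has *difference form* if it depends only on $u-v$. A *gauge transformation* is a $\mathbb C[u]$-linear automorphism $\sigma$ of $\mathfrak a$, acting by $\sigma X=(\sigma(u)\otimes\sigma(v))X$.

The Yangian $Y_\hbar$ is a graded Hopf algebra over $\mathbb C[\hbar]$, with $\deg\hbar=1$ and $Y_\hbar/\hbar Y_\hbar=U(\mathfrak a)$. It is generated by elements $x\in\mathfrak g$ of degree $0$ and lifts $J(x)$ of $xu$ of degree $1$. They satisfy
$$[x,J(y)]=J([x,y]),\qquad \Delta J(x)=J(x)\otimes1+1\otimes J(x)+\tfrac\hbar2[x\otimes1,\Omega].$$
The shift automorphism $\tau_a$ fixes $x$ and sends $J(x)$ to $J(x)+ax$.

Put $Y=Y_\hbar/(\hbar-1)$. For a finite-dimensional $Y$-module $V$, let $V_u=V[u,\hbar]$ be the $Y_\hbar$-module on which $x$ acts as before and $J(x)$ acts as $ux+\hbar J(x)$. For irreducible $V,W$, let $R_{V,W}(z)=1+\Omega/z+O(z^{-2})$ be Drinfeld's rational $R$-matrix, normalized as in §2.

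A *twist* is an element $F\equiv1 \pmod\hbar$ of the $\hbar$-adic completion of $Y_\hbar^{\otimes2}$ such that
$$(\Delta\otimes1)(F)\,F_{12}=(1\otimes\Delta)(F)\,F_{23},\qquad(\varepsilon\otimes1)F=(1\otimes\varepsilon)F=1.\tag{1}$$
It *quantizes* $X$ if $F-F_{21}\equiv\hbar p\pmod{\hbar^2}$. The coproduct $F^{-1}\Delta F$ then defines the corresponding deformed Yangian.

### Previous results

- Stolin and Kulish [SK, Theorem 5] constructed deformed Yangians and their $R$-matrices for constant $p$, as formal series in $\hbar$.
- Halbout [H] and Enriquez–Halbout [EH1] proved that every classical twist of a Lie bialgebra can be quantized. This covers every $p$ (compare [KPSST]), again as a formal series. It gives neither convergence in $\hbar$ nor rationality in $u,v$.
- Explicit Yangian twists are known for the rational solutions of $\mathfrak{sl}_2$ [KST] and $\mathfrak{sl}_3$ [SST]. In higher rank, twists or $R$-matrices are known for special families; see for example [L], [EnH], [Sm], [Ka].
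- Let $r$ be a constant skew solution in the Lie algebra $\mathfrak k$ of an algebraic group, and let $\mathfrak u$ be the Lie algebra of the unipotent radical. Etingof and Gelaki [EG, §5] showed that the universal twist terminates on representations if $r\in\mathfrak k\wedge\mathfrak u$. For solvable groups, Gelaki [Ge] recently treated this class and the cocycles with centrally supported toral part.

To my knowledge, no non-formal quantization of general rational solutions was known, even for general constant $p$.

### New results

**Theorem 1.** Let $X=X_0+p$ be any rational solution. There are $c_1,\dots,c_N\in\mathbb C$, with $N\le\ell(\ell-1)/2$, such that for every choice of series $q_i\in1+c_i\hbar+\hbar^2\mathbb C[[\hbar]]$ there is a twist $F$ quantizing $X$ with the following properties.

**(a)** For all finite-dimensional $Y$-modules $V,W$, the elements $F^{\pm1}$ act on $V_u\otimes W_v$ by matrices $F_{V,W}(u,v)^{\pm1}$ with entries in
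$$\mathbb C[u,v,\hbar,q_1^{\pm1},\dots,q_N^{\pm1}].$$
These Laurent polynomials do not depend on the choice of the series $q_i$. For all numerical values $\hbar\in\mathbb C$ and $q_i\in\mathbb C^\times$, the matrices $F_{V,W}(0,0)$ form a tensor structure on the forgetful functor of finite-dimensional $Y$-modules.

**(b)** For irreducible $V,W$ put
$$R^X_{V,W}(u,v)=F_{W,V}(v,u)_{21}^{-1}\;R_{V,W}\!\left(\frac{u-v}{\hbar}\right)F_{V,W}(u,v).$$
Then $R^X=1+\hbar X+O(\hbar^2)$. On any irreducible modules, and with $\hbar,q_1,\dots,q_N$ regarded as independent variables,
$$R^X_{12}(u_1,u_2)R^X_{13}(u_1,u_3)R^X_{23}(u_2,u_3)=R^X_{23}(u_2,u_3)R^X_{13}(u_1,u_3)R^X_{12}(u_1,u_2),$$
$$R^X_{W,V}(v,u)_{21}\,R^X_{V,W}(u,v)=1 .$$

**(c)** If $X$ has difference form, then $(\tau_a\otimes\tau_a)F=F$, and $R^X$ depends on $u,v$ only through $u-v$. If $p$ is constant, then $F\in U(\mathfrak g)^{\otimes2}[[\hbar]]$.

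Taking $q_i=e^{c_i\hbar}$ gives a twist that converges on all finite-dimensional modules for every $\hbar\in\mathbb C$. Taking $q_i=1+c_i\hbar$ makes $R^X$ a rational function of $u,v,\hbar$. In both cases twisting creates no new poles in the spectral parameters.

The proof rests on a classical statement. The *support* $\operatorname{supp}r$ of a tensor $r\in\Lambda^2\mathfrak g$ is the smallest subspace $L$ with $r\in\Lambda^2L$. Given a cocharacter $\gamma:\mathbb C^\times\to H$, call a vector *$\gamma$-positive* if it is a sum of vectors of strictly positive $\gamma$-weight.

**Theorem 2.** Every rational solution $X$ is gauge equivalent to a solution $X_0+s+n$ in difference form such that:

1. $s\in\Lambda^2\mathfrak h$, and $n$ is $\gamma$-positive for some cocharacter $\gamma$ of $H$;
2. $n$ is invariant under $\operatorname{supp}s$;
3. $X_0+n$ is itself a rational solution.

If $X$ has difference form, the gauge transformation can be taken in $G$.

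In this normal form, the twist is the product of an abelian twist and a part that terminates on modules. The terminating part consists of finitely many terms of the Enriquez–Halbout universal formula; no closed expression for it is claimed.

There are two further results. Theorem 3 (§5) shows that every unipotent twist of $Y$ comes from a rational solution. Theorem 4 (§6) removes the hypothesis $r\in\mathfrak k\wedge\mathfrak u$ from the existence theorem of Etingof and Gelaki.

## 2. Quoted results

We write $x\wedge y=x\otimes y-y\otimes x$, and similarly use signed sums for higher exterior powers.

**(A) Stolin's theorem** [St]. Expand a rational solution as
$$X=\sum_{k\ge0,\;i}w_{k,i}(u)\otimes I_iv^k,\qquad w_{k,i}=I_iu^{-k-1}+p_{k,i}(u).$$
After a gauge transformation, all $w_{k,i}$ lie in
$$\mathbb O_\xi=\bigoplus_\alpha\mathfrak g_\alpha\otimes\{f\in\mathbb C((u^{-1})):\deg f\le-\alpha(\xi)\},$$
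where $\xi$ is a vertex of the fundamental alcove. Here $\alpha$ runs over the roots and $0$, and $\mathfrak g_0=\mathfrak h$. In particular, $\xi$ is a rational coweight and $\alpha(\xi)\le1$ for all $\alpha$.

**(B) Kempf's theorem** [Ke, §3]. Let a connected reductive group act linearly on a finite-dimensional space. Let $p$ be a vector and $O$ the unique closed orbit in the closure of its orbit. There is a cocharacter $\lambda$ such that $\lim_{t\to0}\lambda(t)p\in O$ and the stabilizer of $p$ lies in the parabolic subgroup
$$P(\lambda)=\{g:\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}\text{ exists}\}.$$
If $p\in O$, take $\lambda$ trivial.

**(C) Universal quantization of twists** ([EK], [EH1]; see also [EH2, §§1, 3, 4]). Let $(\mathfrak b,\delta)$ be a Lie bialgebra, and extend $\delta$ to an odd derivation $d$ of $\Lambda\mathfrak b$. For $f\in\Lambda^2\mathfrak b$ put
$$\rho(f)=\mathrm{CYB}(f)-df.$$
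Universal formulas define a quantization $Q(\mathfrak b)$ on the space $S(\mathfrak b)[[\hbar]]$, which reduces to $U(\mathfrak b)$ by symmetrization. If $\rho(f)=0$, they also define an element
$$F(f)=1+\tfrac\hbar2f+O(\hbar^2)$$
of the completed tensor square of $Q(\mathfrak b)$ satisfying (1). In the conventions of [EH1], this is the inverse of the twist attached to $-f$.

"Universal" has the following meaning. The coefficient of $\hbar^k$ in $F(f)$ is a fixed finite linear combination of expressions built from the bracket, $\delta$, $f$ and permutations, in which $\delta$ and $f$ together occur $k$ times. The same holds, without $f$, for the structure maps of $Q(\mathfrak b)$ on given symmetric powers. The identities hold in the prop of Lie bialgebras with a twist. That is, they are formal consequences of the Lie bialgebra axioms and the relation $\rho(f)=0$.

**(D) Uniqueness of the Yangian** ([D1, Theorem 2]; a full proof is in [GWX]). Up to isomorphism, $Y_\hbar$ is the only homogeneous quantization over $\mathbb C[\hbar]$ of $\mathfrak a$ with the cobracket
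$$\delta_0(a)=[a(u)\otimes1+1\otimes a(v),X_0].$$

**(E) Drinfeld's $R$-matrices** ([D1, Theorems 3, 4], [GTW]). Let $V,W$ be irreducible, and let $\kappa$ be the inner product of their highest weights. Divide the universal $R$-matrix on $V\otimes W$ by its eigenvalue on the product of highest vectors, and multiply by $(2z+\kappa)/(2z-\kappa)$. The result $R_{V,W}(z)=1+\Omega/z+O(z^{-2})$ is rational and satisfies the Yang–Baxter equation and unitarity. Moreover,
$$\check R=\text{flip}\circ R_{V,W}((u-v)/\hbar):V_u\otimes W_v\to W_v\otimes V_u$$
is a $Y_\hbar$-module map after extension of scalars.

## 3. The normal form

Write $a\cdot T=[a(u)\otimes1+1\otimes a(v),T]$. Let $\partial=d/du$, acting on functions of $u,v$ as $\partial_u+\partial_v$.

A rational solution $X$ defines a Lie bialgebra structure $\delta_X(a)=a\cdot X$ on $\mathfrak a$. Let $d_X$ be the corresponding differential on $\Lambda\mathfrak a$, and put $d_0=d_{X_0}$. For $c\in\Lambda^2\mathfrak a$,
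$$\mathrm{CYB}(X+c)=\mathrm{CYB}(c)-d_Xc.\tag{2}$$
Indeed, the cross terms containing $X_{12}$ add up to $[X_{12},c_{13}+c_{23}]=-(\delta_X\otimes1)c$, and the remaining cross terms are its cyclic permutations.

Thus $X_0+p$ is a solution exactly when $\rho(p)=0$ in $(\mathfrak a,\delta_0)$. For constant $p$ this means $\mathrm{CYB}(p)=0$.

Call a solution *adapted* if it equals $X_0+s+n$, with $s\in\Lambda^2\mathfrak h$ and $n$ $\gamma$-positive for some $\gamma$.

### 3.1 Closed orbits

A subalgebra is *toral* if it lies in the Lie algebra of a torus. The weight decomposition shows that an element of the ambient Lie algebra which normalizes a toral subalgebra centralizes it.

**Lemma 3.1.** Let $K$ be a connected reductive group, and let $r\in\Lambda^2\operatorname{Lie}K$ satisfy $\mathrm{CYB}(r)=0$. If the orbit $Kr$ is closed, then $\operatorname{supp}r$ is toral.

*Proof.* Recall that $L=\operatorname{supp}r$ is a subalgebra and that $\omega=r^{-1}$ is a nondegenerate 2-cocycle on it.

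Consider the Levi subgroups $M$ of parabolic subgroups of $K$, including $K$ itself, such that $\Lambda^2\operatorname{Lie}M$ meets $Kr$. Choose $M$ of minimal dimension, and conjugate so that $L\subset\operatorname{Lie}M$.

Suppose that $L$ lies in the Lie algebra of a proper parabolic subgroup of $M$. A cocharacter defining that parabolic contracts $r$ to a tensor supported in a smaller Levi subalgebra. The limit lies in $Kr$, since this orbit is closed. This contradicts minimality.

Let $\bar L\subset M$ be the smallest algebraic subgroup whose Lie algebra contains $L$. It lies in no proper parabolic subgroup of $M$, so its unipotent radical is trivial by the Borel–Tits theorem. By Chevalley's theorem, $[\operatorname{Lie}\bar L,\operatorname{Lie}\bar L]=[L,L]$. Hence $L=L'\oplus\mathfrak z$, with $L'$ semisimple and $\mathfrak z$ central and toral.

The rest is an argument of Drinfeld (see [EG, §6]). The cocycle identity gives $\omega(L',\mathfrak z)=0$, so $\omega$ is nondegenerate on $L'$. By Whitehead's lemma, $\omega(x,y)=(a,[x,y])$ on $L'$ for some $a\in L'$, where $(\,,)$ is the Killing form of $L'$. The kernel of this form is the centralizer of $a$, which is nonzero unless $L'=0$. So $L=\mathfrak z$. ∎

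**Lemma 3.2.** Let $X=X_0+p$ be a rational solution such that $\overline{Gp}$ contains a constant tensor. Then the closed orbit in $\overline{Gp}$ consists of constant tensors with toral support, and some $G$-conjugate of $X$ is adapted.

*Proof.* The closure is taken in the finite-dimensional space of tensors of degree at most $\deg p$, and all its points satisfy $\rho=0$. Since $\Lambda^2\mathfrak g$ is closed and $G$-stable, it contains the closed orbit. Lemma 3.1 gives the first claim.

By (B), some limit $s=\lim_{t\to0}\lambda(t)p$ lies in the closed orbit. Then $p-s$ is $\lambda$-positive. The cocharacter $\lambda$ fixes $s$, so it normalizes $\operatorname{supp}s$ and therefore centralizes it. After conjugation we may thus assume that $\lambda$ takes values in $H$ and that $\operatorname{supp}s\subset\mathfrak h$. ∎

**Lemma 3.3.** Every rational solution is gauge equivalent to an adapted one.

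*Proof.* Use the gauge of (A). Since $\alpha(\xi)\le1$, all $I_iu^{-k-1}$ lie in $\mathbb O_\xi$, and hence so do all $p_{k,i}$. By skew-symmetry, $p\in\Lambda^2(\mathbb O_\xi\cap\mathfrak a)$.

The space $\mathbb O_\xi\cap\mathfrak a$ is spanned by the $\mathfrak g_\alpha u^k$ with $0\le k\le-\alpha(\xi)$. Let $\lambda$ be a cocharacter that is a negative multiple of $\xi$. Its weights on this space are nonnegative, and the vectors of weight zero are constant. So $\lim_{t\to0}\lambda(t)p$ exists and is constant. Now apply Lemma 3.2. ∎

### 3.2 Difference form

Let $\mu:\mathfrak a\otimes\mathfrak a\to\mathfrak a$ be the bracket, and put $y_X=\mu(p)$. The next lemma is a version of the Belavin–Drinfeld reduction to difference form [BD].

**Lemma 3.4.** For every rational solution $X$ and gauge transformation $\sigma$,
$$\partial X=y_X\cdot X,\qquad \operatorname{ad}y_{\sigma X}=\sigma(\operatorname{ad}y_X)\sigma^{-1}+\sigma'\sigma^{-1}.$$

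*Proof.* We have $\mu([x\otimes1,\Omega])=x$, because the Casimir operator acts as $1$ on $\mathfrak g$. At $u=v$, the polynomial $\sigma X_0-X_0$ equals $(\sigma'\sigma^{-1}\otimes1)\Omega$. Since $\sigma'\sigma^{-1}$ is an inner derivation, the second formula follows.

In the same way $\mu\delta_0=\partial$, and therefore $D:=\mu\delta_X=\partial-\operatorname{ad}y_X$. In any Lie bialgebra, $\mu\delta$ is a derivation, by the cocycle and Jacobi identities. Dually, it is a coderivation, by the cocycle and co-Jacobi identities.

The coderivation property says that $D(a\cdot X)=(Da)\cdot X$. By the Leibniz rule, $a\cdot DX=0$ for all $a\in\mathfrak a$. For $u\ne v$ the pair $(a(u),a(v))$ is arbitrary, so $DX(u,v)$ is invariant under $\mathfrak g\oplus\mathfrak g$. Hence $DX=0$, which is the first formula. ∎

**Lemma 3.5.** Every rational solution is gauge equivalent to an adapted solution $X'$ with $y_{X'}=0$. Such an $X'$ has difference form.

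*Proof.* By Lemma 3.3 we may assume that $X=X_0+s+n$ is adapted. Then $y_X=\mu(n)$ is $\gamma$-positive. So the iterated-integral solution of
$$\sigma'=(\operatorname{ad}y_X)\sigma,\qquad\sigma(0)=1$$
terminates. It is therefore a polynomial gauge transformation, and the operators $\sigma^{\pm1}-1$ strictly raise $\gamma$-weights. Thus $X'=\sigma^{-1}X$ is adapted. Lemma 3.4 gives $y_{X'}=0$, and then $\partial X'=0$. ∎

**Lemma 3.6.** If $X=X_0+p$ has difference form, then some $G$-conjugate of $X$ is adapted.

*Proof.* The element $y=y_X$ is constant, and $y\cdot X=\partial X=0$.

Write $X=\sigma X'$, with $X'=X_0+p'$ as in Lemma 3.5. Replacing $X'$ by $\sigma(0)X'$, we may assume that $\sigma(0)=1$. We still have $y_{X'}=0$, and $\overline{Gp'}$ still contains a constant tensor. Lemma 3.4 now gives $\sigma=\exp(u\operatorname{ad}y)$. Since $\sigma$ is polynomial, $y$ is nilpotent. Since $\sigma$ commutes with $\operatorname{ad}y$, we have $y\cdot p'=y\cdot X'=0$.

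Choose $\lambda$ for $p'$ as in (B). The limit $s'=\lim\lambda(t)p'$ is constant with toral support, by Lemma 3.2. Since $y\in\operatorname{Lie}P(\lambda)$, the limit $\bar y=\lim\lambda(t)y$ also exists. It is nilpotent, and $\bar y\cdot s'=0$.

Hence $\bar y$ lies in the centralizer of $\operatorname{supp}s'$, which is a Levi subalgebra. By the Jacobson–Morozov theorem, a cocharacter of the corresponding Levi subgroup contracts $\bar y$ to $0$. This cocharacter fixes $s'$. So $(s',0)$ lies in the closure of $G(p',y)$.

For $y$ in the nilpotent cone, the map
$$(p',y)\mapsto\exp(u\operatorname{ad}y)(X_0+p')-X_0$$
is a $G$-equivariant morphism. Therefore $s'\in\overline{Gp}$, and Lemma 3.2 applies. ∎

### 3.3 Proof of Theorem 2

By Lemmas 3.5 and 3.6, we may assume that $X=X_0+s+n$ is adapted and has difference form. It remains to obtain properties 2 and 3 by conjugation in $G$.

Put $\mathfrak s=\operatorname{supp}s$. The function $X_0+s$ is a solution; let $d=d_{X_0+s}$. This differential commutes with $H$ and with $\partial$. For a weight $\beta$ of $H$, put $t_\beta=(\beta\otimes1)s$. Then $t_\beta=0$ exactly when $\beta|_{\mathfrak s}=0$. If $x\in\mathfrak a$ has weight $\beta$, then $x\cdot s=t_\beta\wedge x$. Consequently
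$$d=d_0+t_\beta\wedge(\,\cdot\,)\qquad\text{on }(\Lambda\mathfrak a)_\beta.\tag{3}$$

*Claim: if $t_\beta\neq0$, the complex $((\Lambda\mathfrak a)_\beta,d)$ is exact.*

The operator $d_0$ lowers polynomial degree. The operator $t_\beta\wedge(\,\cdot\,)$ preserves degree and weight, and is exact. If $dc=0$, the top-degree component of $c$ is therefore $t_\beta\wedge c'$ for some $c'$ of the same degree and weight. Then $c-dc'$ is closed and has smaller degree. Induction on the degree proves the claim.

Since $(\Lambda^0\mathfrak a)_\beta=0$ for such $\beta$, the claim also shows that $d$ is injective on $\mathfrak a_\beta$.

Write $n=n'+n''$, where $n'$ is $\mathfrak s$-invariant and $n''$ is the sum of the components with $t_\beta\ne0$. Suppose that $n''\neq0$, and let $c$ be its component of lowest $\gamma$-weight $m>0$.

By (2), $dn=\mathrm{CYB}(n)$. Since $\mathrm{CYB}(n')$ is invariant and $n$ is $\gamma$-positive, the non-invariant part of $\mathrm{CYB}(n)$ has only $\gamma$-weights greater than $m$. Hence $dc=0$. By the claim, $c=dx$, where $x\in\mathfrak a$ has $\gamma$-weight $m$ and has only components with $t_\beta\neq0$.

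Now $d(\partial x)=\partial c=0$, so $\partial x=0$ by injectivity. Thus $x\in\mathfrak g$ and $c=x\cdot s$. Conjugation by $\exp(-x)\in G$ fixes $X_0$ and replaces $s+n$ by
$$s+n-c+(\text{terms of $\gamma$-weight}>m).$$
The new solution is adapted, has difference form, and has the same $s$. Its non-invariant part has only weights greater than $m$.

The $\gamma$-weights of $\mathfrak a\otimes\mathfrak a$ are bounded, so after finitely many steps $n$ is $\mathfrak s$-invariant. Then (3) gives $d_0n=dn=\mathrm{CYB}(n)$. By (2), $X_0+n$ is a solution. ∎

## 4. Proof of Theorem 1

### 4.1 The universal quantization is equivariantly the Yangian

Apply (C) to $(\mathfrak a,\delta_0)$. Since $\delta_0$ lowers polynomial degree by one, the coefficient of $\hbar^k$ in each structure map lowers it by $k$. So $S(\mathfrak a)[\hbar]\subset Q(\mathfrak a)$ is a homogeneous quantization. By (D) we identify it with $Y_\hbar$, compatibly with the grading and with the reduction to $U(\mathfrak a)$.

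The group $G$ and the translations $u\mapsto u+a$ act on $(\mathfrak a,\delta_0)$. By functoriality they act on $S(\mathfrak a)[\hbar]$ by Hopf automorphisms.

**Lemma 4.1.** These actions are the adjoint action of $G$ on $Y_\hbar$ and the shifts $\tau_a$.

*Proof.* The degree zero part of $Y_\hbar$ is $U(\mathfrak g)$, and it injects modulo $\hbar$.

For $g\in G$, the graded Hopf automorphism $\operatorname{Ad}(g)^{-1}Q(g)$ is the identity modulo $\hbar$. So it fixes $\mathfrak g$ and sends $J(x)$ to $J(x)+\hbar z(x)$, with $z(x)\in U(\mathfrak g)$. The formula for $\Delta J(x)$ shows that $z(x)$ is primitive. The relation $[x,J(y)]=J([x,y])$ shows that $z$ is $\mathfrak g$-equivariant. Hence $z(x)=c(g)x$ for a scalar $c(g)$. Automorphisms of this form commute with $\operatorname{Ad}G$, so $c:G\to(\mathbb C,+)$ is a homomorphism. Since $G$ is perfect, $c=0$.

The translations are generated by a derivation of degree $-1$ that reduces to $\partial$ modulo $\hbar$. It must kill $\mathfrak g$ and send $J(x)$ to $x$, so it generates the $\tau_a$. ∎

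### 4.2 Solutions in normal form

Let $X=X_0+s+n$ be as in Theorem 2.

**The unipotent factor.** Since $\rho(n)=0$, (C) gives a twist $F(n)$. The following termination argument is modelled on [EG, §5].

Consider a universal expression with $m$ copies of $n$ and $j$ cobrackets. Its $\gamma$-weights are at least $m$. Its polynomial degree is at most $m\deg n-j$, so it vanishes for $j>m\deg n$. Grouping the terms by $m$ gives
$$F(n)=1+\sum_{m\ge1}F^{[m]},\qquad F^{[m]}\in\hbar^m\,Y_\hbar\otimes_{\mathbb C[\hbar]}Y_\hbar,\tag{4}$$
where each $F^{[m]}$ is a finite sum and has only $\gamma$-weights $\ge m$.

By Lemma 4.1, $F^{[m]}$ raises $\gamma$-weights in $V_u\otimes W_v$ by at least $m$. So it acts as zero for large $m$. Hence $F(n)$ acts by a unipotent matrix over $\mathbb C[u,v,\hbar]$, and so does its inverse.

**The toral factor.** Let $T$ be the identity component of the stabilizer of $n$ in $H$. Let $h_1,\dots,h_k\in\mathfrak h$ be a basis of its cocharacter lattice. By property 2 of Theorem 2, $\operatorname{supp}s\subset\operatorname{Lie}T$, so
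$$s=\sum_{i<j}c_{ij}\,h_i\wedge h_j .$$
The $c_{ij}$ are the constants of Theorem 1. For $q_{ij}\in1+c_{ij}\hbar+\hbar^2\mathbb C[[\hbar]]$, put
$$B=\prod_{i<j}q_{ij}^{\,h_i\otimes h_j}.$$
The $h_i$ are commuting primitive elements, so $B$ is a twist, of the kind introduced by Reshetikhin [R]. We have $B-B_{21}\equiv\hbar s\pmod{\hbar^2}$. The $h_i$ act diagonalizably with integer eigenvalues, so $B^{\pm1}$ acts in a weight basis by Laurent monomials in the $q_{ij}$.

**The product.** The element $F(n)$ is $T$-invariant, by universality and Lemma 4.1. So it commutes with every $\Delta(h_i)$. Hence $(\Delta\otimes1)B$ commutes with $F(n)_{12}$, and $(1\otimes\Delta)B$ commutes with $F(n)_{23}$. For $F=F(n)B$ we get
$$(\Delta\otimes1)(F)F_{12}=\big[(\Delta\otimes1)(F(n))F(n)_{12}\big]\big[(\Delta\otimes1)(B)B_{12}\big],$$
and likewise for the other side of (1). Thus $F$ is a twist quantizing $X$, and its matrices have the form required in (a).

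Since $n$ has difference form, Lemma 4.1 gives $(\tau_a\otimes\tau_a)F=F$. If $n$ is constant, every universal expression has polynomial degree zero, so $F\in U(\mathfrak g)^{\otimes2}[[\hbar]]$.

### 4.3 Gauge transformations

We now show that if $X$ has a twist whose matrices have the form in (a), then so does $\sigma X$.

The gauge group is generated by $\operatorname{Aut}\mathfrak g$ and the elements $\exp(\operatorname{ad}a)$ with $a\in\mathfrak g_\alpha u^k$, $\alpha$ a root. Indeed, $\sigma\,\sigma(0)^{-1}$ is a morphism from the affine line to the adjoint group. It lifts to $G$ because the affine line has no nontrivial connected finite étale covers. Finally, $G(\mathbb C[u])$ is generated by root elements, because $\mathbb C[u]$ is Euclidean [Ste, §8].

An automorphism $\varphi$ of $\mathfrak g$ acts on $Y_\hbar$ by $x\mapsto\varphi x$ and $J(x)\mapsto J(\varphi x)$. The twist $(\varphi\otimes\varphi)F$ quantizes $\varphi X$, and its matrices are those of $F$ on $\varphi^*V$ and $\varphi^*W$. This operation preserves shift invariance and the subalgebra $U(\mathfrak g)$. Together with §4.2 and the last sentence of Theorem 2, this proves (c).

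Next let $a\in\mathfrak g_\alpha u^k$, and choose a lift $\hat a\in Y_\hbar$ of weight $\alpha$. Put $A=\hat a\otimes1+1\otimes\hat a$ and write $\Delta\hat a=A+\hbar z$. Then $z-z_{21}\equiv\delta_0(a)\pmod\hbar$. With a formal variable $t$, put
$$F_t=e^{t\Delta\hat a}\,F\,e^{-tA}.$$
This equals $\Delta(g)F(g^{-1}\otimes g^{-1})$ for $g=e^{t\hat a}$, so it satisfies (1). It is $1$ modulo $\hbar$, and
$$\frac{d}{dt}F_t=[A,F_t]+\hbar zF_t.\tag{5}$$

The $\mathbb C[\hbar]$-linear operator $\operatorname{ad}A+\hbar z$ is locally nilpotent modulo $\hbar$, since $\operatorname{ad}a$ is locally nilpotent on $U(\mathfrak a)$. It is therefore locally nilpotent modulo every power of $\hbar$. So modulo each power of $\hbar$, $F_t$ is a polynomial in $t$. Setting $t=1$ gives a well-defined twist $F_1$.

Let $p_t=(F_t-(F_t)_{21})/\hbar$ modulo $\hbar$. By (5),
$$\frac{d}{dt}p_t=a\cdot p_t+\delta_0(a)=a\cdot(X_0+p_t).$$
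Hence $F_1$ quantizes $\exp(\operatorname{ad}a)X$.

The elements $\Delta\hat a$ and $A$ have weight $\alpha\neq0$. They therefore act on $V_u\otimes W_v$ by nilpotent matrices over $\mathbb C[u,v,\hbar]$. So the matrices of $F_1^{\pm1}$ again have the form in (a). By Theorem 2, every rational solution now has such a twist.

### 4.4 The identities

First fix the series $q_i$, and work with power series in $\hbar$ whose coefficients are rational in the spectral parameters. The congruence $F-F_{21}\equiv\hbar p$ and (E) give $R^X=1+\hbar X+O(\hbar^2)$.

Put
$$\check R^X=\text{flip}\circ R^X=F_{W,V}(v,u)^{-1}\check R\,F_{V,W}(u,v).$$
Unitarity of $R^X$ follows at once from that of $R$. Let $F^{(3)}$ be the common value of the two sides of the first equation in (1). Since $\check R$ is a module map, $\check R\otimes1$ intertwines the actions of $(\Delta\otimes1)F$, and $1\otimes\check R$ intertwines those of $(1\otimes\Delta)F$. Hence
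$$\check R^X\otimes1=(F^{(3)})^{-1}(\check R\otimes1)F^{(3)},\qquad1\otimes\check R^X=(F^{(3)})^{-1}(1\otimes\check R)F^{(3)}.$$
The braid relation for $\check R$ thus implies the braid relation for $\check R^X$. This is the Yang–Baxter equation in (b).

The matrices $F_{V,W}=F_{V,W}(0,0)$ are natural in $V$ and $W$. Since $(U\otimes V)_0=U_0\otimes V_0$, equation (1) shows that they are normalized and satisfy
$$F_{U\otimes V,W}(F_{U,V}\otimes1)=F_{U,V\otimes W}(1\otimes F_{V,W}).$$

All these identities are Laurent polynomial in the $q_i$, with coefficients in an integral domain. They hold as each $q_i$ ranges independently over the infinite set $1+c_i\hbar+\hbar^2\mathbb C[[\hbar]]$. Hence they hold for independent variables $q_i$. This completes the proof of Theorem 1. ∎

## 5. All unipotent twists arise in this way

Fix $\gamma$ and set $\hbar=1$. Let $Y^k_+=\prod_{m>0}(Y^{\otimes k})_m$, where the subscript denotes the $\gamma$-weight. A *unipotent twist* is an element of $1+Y^2_+$ satisfying (1). Its definition involves no deformation parameter, and it acts on every pair of finite-dimensional modules. By (4), $F(n)$ is a unipotent twist whenever $X_0+n$ is a solution with $n$ $\gamma$-positive.

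**Theorem 3.** Every unipotent twist $\mathcal F$ equals $\Delta(g)F(n)(g^{-1}\otimes g^{-1})$ for some $g\in1+Y^1_+$ and some rational solution $X_0+n$ with $n$ $\gamma$-positive.

*Proof.* Identify $Y$ with $S(\mathfrak a)$ as in §4.1. It is filtered by polynomial degree, with associated graded Hopf algebra $U(\mathfrak a)$. For $x\in Y$ and $e\in Y^{\otimes2}$, put
$$bx=\Delta x-x\otimes1-1\otimes x,\qquad be=(\Delta\otimes1)e+e_{12}-(1\otimes\Delta)e-e_{23}.$$
Let $b_0$ denote the same operators for $U(\mathfrak a)$. Let $\pi:S(\mathfrak a)^{\otimes3}\to\Lambda^3\mathfrak a$ be the projection to $\mathfrak a^{\otimes3}$ followed by the antisymmetrizing projector. We use two standard facts [D2, §2]:

- $\pi b_0=0$ on $U(\mathfrak a)^{\otimes2}$.
- If $b_0e=0$, then $e=c/2+b_0x$ with $c\in\Lambda^2\mathfrak a$. If $e$ is homogeneous in degree and weight, $c$ and $x$ can be taken of the same degree and weight.

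**The defect of the universal formula.** Fix expressions representing the universal twist. They define $F(n)\in1+Y^2_+$ for every $\gamma$-positive $n\in\Lambda^2\mathfrak a$, whether or not $\rho(n)=0$. The part of $F(n)$ linear in $n$ is
$$\Psi(n)=n/2+(\text{terms of lower degree}).$$

Let $\mathcal D(F)=(\Delta\otimes1)(F)F_{12}-(1\otimes\Delta)(F)F_{23}$. By (C), $\mathcal D(F(n))$ is a sum of universal expressions, each containing $\rho(n)$. The sum is finite in each weight, as in (4). The expressions with one copy of $\rho(n)$ and no further copy of $n$ define a linear map
$$\Phi:\Lambda^3\mathfrak a\to Y^{\otimes3},$$
which preserves weight and does not raise degree.

The degree-preserving part $\Phi_0$ contains no cobracket. An expression with three inputs, three outputs and no cobracket is a permutation. So $\pi\Phi_0$ is a universal scalar.

To find it, take a Lie algebra with $\delta=0$ and a skew tensor $f$ with $\mathrm{CYB}(f)\neq0$. The quadratic part of $\mathcal D(F(f))$ gives
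$$\Phi_0(\mathrm{CYB}(f))\equiv\tfrac14\big((f_{13}+f_{23})f_{12}-(f_{12}+f_{13})f_{23}\big)\pmod{\operatorname{im}b_0}.$$
Under symmetrization, the linear component of a product $xy$ is $\frac12[x,y]$. Each of the three terms of $\mathrm{CYB}(f)$ has antisymmetrization $\frac13\mathrm{CYB}(f)$. So $\pi$ sends the right side to $-\frac16\mathrm{CYB}(f)$. Thus $\pi\Phi_0=-\frac16$.

**Induction on the weight.** Suppose that $n$ is $\gamma$-positive, and that $\rho(n)$ and $\mathcal F-F(n)$ have only weights $\ge m$. For $m=1$ this holds with $n=0$. Let $w$ and $e$ be the components of weight $m$ of $\rho(n)$ and $\mathcal F-F(n)$ respectively. The weight $m$ part of $\mathcal D(\mathcal F)=0$ reads
$$be+\Phi(w)=0.\tag{6}$$

If $w\ne0$, then $e\neq0$ and $\deg w<\deg e$. Otherwise, applying $\pi$ to the component of (6) of degree $\deg w$ would show that the top component of $w$ vanishes.

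Hence, if $e\ne0$, its top component is killed by $b_0$, and so equals $c/2+b_0x$. Replace $n$ by $n+c$, and replace $\mathcal F$ by
$$\Delta(1-x)\,\mathcal F\,\big((1-x)^{-1}\otimes(1-x)^{-1}\big).$$
The inductive hypothesis is preserved, and $e$ becomes $e-\Psi(c)-bx$, which has smaller degree. After finitely many repetitions $e=0$, and then $w=0$. This gives the hypothesis for $m+1$.

The weights of $\Lambda^2\mathfrak a$ are bounded, so $n$ changes only finitely often. The product of the elements $1-x$ converges in $1+Y^1_+$. In the limit, $\rho(n)=0$ and $\mathcal F$ has been transformed into $F(n)$. ∎

## 6. Constant solutions for arbitrary algebraic groups

**Theorem 4.** Let $K$ be any complex affine algebraic group, with Lie algebra $\mathfrak k$. Let $r\in\Lambda^2\mathfrak k$ satisfy $\mathrm{CYB}(r)=0$. There are constants $c_1,\dots,c_N$ and a twist $F\in U(\mathfrak k)^{\otimes2}[[\hbar]]$, with $F-F_{21}\equiv\hbar r\pmod{\hbar^2}$, such that $F^{\pm1}$ acts on every pair of finite-dimensional rational $K$-modules with entries in
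$$\mathbb C[\hbar,e^{\pm c_1\hbar},\dots,e^{\pm c_N\hbar}].$$
In particular, $F$ defines a Hopf 2-cocycle on $\mathcal O(K)$ for every $\hbar\in\mathbb C$.

*Proof.* We may assume that $K$ is connected, and we may conjugate $r$. Take a Levi decomposition $\mathfrak k=\mathfrak m\oplus\mathfrak u$. Apply Lemma 3.1 and (B) to the image of $r$ in $\Lambda^2\mathfrak m$, as in Lemma 3.2. After conjugation, this image is $s$ plus a $\gamma$-positive tensor. Here $s\in\Lambda^2\operatorname{Lie}T$, where $T$ is a maximal torus of the Levi factor, and $\gamma$ is a cocharacter of $T$.

Let $\mathfrak u=\mathfrak u_1\supset\mathfrak u_2\supset\cdots$ be the lower central series. Put $\mathfrak k_0=\mathfrak m$, and for $j\ge1$ choose a $T$-stable complement $\mathfrak k_j$ to $\mathfrak u_{j+1}$ in $\mathfrak u_j$. Fix an integer $C$ greater than twice the absolute value of every $\gamma$-weight of $\mathfrak k$. Give a vector of $\gamma$-weight $i$ in $\mathfrak k_j$ the *order* $i+Cj$, and extend this additively to tensors.

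The bracket of vectors of orders $a$ and $b$ has only components of order $\ge a+b$. The tensor $n=r-s$ has only components of positive order. The $\gamma$-weights and the subspaces $\mathfrak u^jV$ give each finite-dimensional rational module $V$ a finite filtration compatible with the order. In particular, elements of positive order are nilpotent and exponentiate to $K$.

Now run the argument of §3.3 with $d_0=0$, using order in place of $\gamma$-weight. The differential $t_\beta\wedge(\,\cdot\,)$ preserves order and is exact for $t_\beta\neq0$. So the non-invariant component of $n$ of lowest order again equals $x\cdot s$, and conjugation by $\exp(-x)$ removes it. After finitely many steps, $n$ is invariant under $\operatorname{supp}s$, and hence $\mathrm{CYB}(n)=0$.

Apply (C) with $\delta=0$, so that $Q(\mathfrak k)=U(\mathfrak k)[[\hbar]]$. The coefficient of $\hbar^m$ in $F(n)$ raises the filtration on $V\otimes W$ by at least $m$. So $F(n)^{\pm1}$ acts polynomially in $\hbar$. The twist $F(n)B$, formed as in §4.2 with $q_{ij}=e^{c_{ij}\hbar}$, has the required properties. ∎
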